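\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Lf}{L^{\flat}}
\newcommand{\LZ}{{}^{\mathbb{L}}\mathcal{Z}}
\newcommand{\Den}{\mathrm{Den}}
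\newcommand{\pDen}{\partial\mathrm{Den}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dtau}{\delta_{\mathrm{tau}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

\title[Co-rank $1$ local arithmetic Siegel--Weil]
{Co-rank $1$ Arithmetic Siegel--Weil:\\
a short proof of the non-Archimedean local theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chen's co-rank $1$ local arithmetic Siegel--Weil
formula on unitary Rapoport--Zink spaces, including its horizontal and vertical
refinements, at inert, ramified, and split primes. Like the original proof, ours
starts from the known Kudla--Rapoport formulas for $0$-cycles. The passage to
$1$-cycles rests on one identity of local density polynomials, which has the same
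statement and the same proof at all three kinds of primes: a lattice count gives
half of the coefficients, and the functional equation gives the other half.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Kudla's program \cite{Kud04} seeks higher-dimensional versions of the
Gross--Zagier formula. One of its central predictions, the \emph{arithmetic
Siegel--Weil formula}, identifies arithmetic degrees of special cycles with
derivatives of Fourier coefficients of Eisenstein series. For unitary Shimura
varieties, Chen established the case of co-rank $1$ coefficients in a series of
four papers \cite{Che24a,Che24b}.

This note concerns the main theorem proved in the first of these papers, namely
the local identity at non-Archimedean places \cite[\S 9.1]{Che24a}. We reprove it
under the same hypotheses. The global formula announced in the introduction of
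\cite{Che24a} is proved in \cite{Che24b}, from this identity, an Archimedean
counterpart, and a local-to-global argument. We do not revisit those other steps.

\subsection{Non-Archimedean local main theorem}

Let $F$ be a quadratic \'etale $\Q_p$-algebra, with $p \neq 2$ unless $F$ is
split. Let $n \geq 1$ be an integer, even if $F$ is ramified. Put
$\eta = -1, 0, 1$ according as $F$ is inert, ramified, or split. Put $e = 2$ if
$F$ is ramified and $e = 1$ otherwise. This notation is fixed throughout.

Let $\cN$ be the unitary Rapoport--Zink space of signature $(n-1,1)$, and let
$\bW$ be its Hermitian space of special quasi-homomorphisms. A non-degenerate
lattice $\Lf \subseteq \bW$ of rank $n-1$ defines a special cycle
$\cZ(\Lf) \subseteq \cN$ of expected dimension $1$. Its local height $\Int(\Lf)$
is the sum of a horizontal term, coming from quasi-canonical liftings, and a
vertical term, which is the degree of a tautological bundle on a $1$-cycle in
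characteristic $p$. On the analytic side, $\pDen^*(\Lf)$ is a near-central
derivative of the normalized local density of $\Lf$.

\begin{theorem*}[Chen]
We have $\Int(\Lf) = \pDen^*(\Lf)$. The equality holds separately for the
vertical parts, and for the contribution of each quasi-canonical lifting cycle.
\end{theorem*}

The precise statement is Theorem \ref{thm:main}.

\subsection{Previous work}

For lattices of rank $n$, the corresponding identity is the Kudla--Rapoport
conjecture \cite{KR11}, proved by Li--Zhang \cite{LZ22} at inert primes and by
Li--Liu \cite{LL22} at ramified primes. The idea of applying their theorems to
$\Lf \oplus \OO_F x$ and letting $x$ tend to $0$ is Chen's, and we keep it. We
also keep his geometric step, in which the divisor $\cZ(x)$ is replaced by the
tautological bundle using Howard's description of its normal bundle \cite{How19}.

Most of the work in \cite[\S 9]{Che24a} is on the analytic side. There one proves
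an induction formula for local densities, whose shape depends on $\eta$ and whose
inert case is due to Terstiege \cite{Ter13}. The split case needs a separate
argument, with four further lemmas on lattices and torsion modules
\cite[\S 9.4]{Che24a}. The induction formula is then differentiated, twice in the
nonsplit cases, and combined with functional equations in ranks $n$ and $n-1$.
The horizontal terms are matched by an induction in three cases.

Our replacement for these steps also has antecedents. Combining a recursion for
Siegel series with the functional equation is the method of Katsurada
\cite{Kat99} for quadratic forms. Limits of local densities as one norm tends to
$0$ are computed from difference formulas by He--Li--Shi--Yang--Zhu
\cite{HLSYZ26}, in their study of intertwining operators. The comparison of the
type of a lattice with the type of its projection, which we reprove inside Lemma
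\ref{lem:congruence}, is used in \cite[\S 9.3]{Che24a}. Co-rank $1$ formulas in
other settings have been proved by Feng--Howard--Mkrtchyan \cite{FHM25} for
shtukas, using perverse sheaves, and by Chen--Zhu \cite{CZ26} for the product of
two modular curves.

\subsection{Strategy}

Write $D(X) = \Den(p^2X,\Lf)_n$ and $b = \lfloor \val(\Lf) \rfloor$. Let $x$ be
orthogonal to $\Lf$, with $a = v_p((x,x)) > b$. We prove the \emph{two-term
formula}
\begin{equation}\label{eq:intro}
(1-\eta X)\,\Den(X,\Lf \oplus \OO_F x)_n = D(X) - X^{a+b+1} D(X^{-1}).
\end{equation}
Both sides are antisymmetric under reversal of coefficients, so it is enough to
compare them modulo $X^a$. That comparison only involves overlattices of
$\Lf \oplus \OO_F x$ of index less than $p^a$. On such a lattice the direction of
$x$ contributes nothing to the Hermitian form modulo $p$, and the count is
immediate.

One derivative of \eqref{eq:intro} at $X=1$ expresses
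\begin{equation}\label{eq:intro-linear}
\pDen^*(\Lf) + (a+1)\,\Den^*(\Lf)
\end{equation}
as a weighted count of lattices, where $\Den^*(\Lf) = eD(1)$. For small $x$, the
vertical part of this count is the vertical part of $\Int(\Lf)$, which does not
depend on $a$. So the vertical part of the slope in \eqref{eq:intro-linear}
vanishes, and the vertical part of $\pDen^*(\Lf)$ is as claimed. The horizontal
part is a partial fraction identity. We need no induction formula, no second
derivative, and no functional equation in rank $n-1$.

\begin{example}
Let $F$ be inert, let $n = 2$, and let $\Lf$ have Gram matrix $(p)$. Then
$D(X) = 1+pX$, and the right side of \eqref{eq:intro} is
$1 + pX - pX^{a+1} - X^{a+2}$. Minus its derivative at $X = 1$ is
$(1-p) + (a+1)(p+1)$. Here $p+1$ is the degree of the quasi-canonical lifting
cycle $\cZ(\Lf)$, and $1-p = \Int(\Lf)$.
\end{example}

From \cite{Che24a,Che24b} we import definitions only. The published results that
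we use are the description of quasi-canonical liftings (Section \ref{ssec:qcan}),
the normal bundle formula and the Kudla--Rapoport formulas (Section
\ref{ssec:vertical}), and the Cho--Yamauchi formula and the functional equation
(Section \ref{sec:densities}). Each of these is also an input to the original
proof.

\subsection{Outline}

Section \ref{sec:conventions} fixes notation for lattices. Sections
\ref{sec:cycles} and \ref{sec:densities} define the geometric and analytic
objects and state the results that we quote. Section \ref{sec:cycles} also
describes the special cycles at split primes directly, without the global
uniformization used for this purpose in \cite{Che24a}. The theorem is stated and
proved in Section \ref{sec:main}.

\section{Conventions on Hermitian spaces and lattices}\label{sec:conventions}

\subsection{Lattices}\label{ssec:lattices}

If $F$ is inert or split, set $\varpi = p$ and $u = 1$. If $F$ is ramified, let
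$u = \varpi$ be a uniformizer with $\varpi^{\sigma} = -\varpi$, where $\sigma$ is
the involution of $F$. For a finite $\OO_F$-module $A$, write $|A| = p^{\ell(A)}$.
Summing over the ideals $\mathfrak{a} \subseteq \OO_F$ of finite index, we have
\begin{equation}\label{eq:zeta}
\zeta(X) \coloneqq \sum_{\mathfrak{a}} X^{\ell(\OO_F/\mathfrak{a})}
= \frac{1}{(1-X)(1-\eta X)}.
\end{equation}

A \emph{lattice} is a finite free $\OO_F$-module $L$ with a non-degenerate
$F$-valued Hermitian form $(-,-)$. Its dual $L^* \subseteq L_F \coloneqq
L \otimes_{\OO_F} F$ is taken for the trace pairing, so
$L^* = \{ y : u\cdot(y,L) \subseteq \OO_F \}$. We call $L$ \emph{integral} if
$L \subseteq L^*$ and \emph{self-dual} if $L = L^*$. A sum over
$L \subseteq M \subseteq M^*$ runs over the integral lattices $M \subseteq L_F$
containing $L$. It is finite, and it is empty unless $L$ is integral.

If $L$ has rank $m$ and Gram matrix $T$, set
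\[
\val(L) \coloneqq v_p(\det T) + (e-1)m/2, \qquad
\val'(L) \coloneqq \lfloor \val(L) \rfloor .
\]
Then $\ell(M/L) = \val(L) - \val(M)$ for lattices $L \subseteq M \subseteq L_F$,
and $\ell(L^*/L) = 2\val(L)$ if $L$ is integral. Set $\varepsilon(L_F) = 1$ if
$(-1)^{m(m-1)/2}\det T$ is a norm from $F$, and $\varepsilon(L_F) = -1$
otherwise. If $L$ is self-dual then $\varepsilon(L_F) = 1$.

Let $L$ be integral. Its \emph{type} $t(L)$ is the minimal number of generators
of the $\OO_F$-module $L^*/L$. Its \emph{reduced form} is the pairing
$u\cdot(-,-) \bmod \varpi$ on $L/\varpi L$. Since $L^*/L$ is isomorphic to the
cokernel of $uT$,
\begin{equation}\label{eq:type}
t(L) = m - (\text{rank of the reduced form of } L).
\end{equation}
In the split case the two components of $T$ are transposes of each other, so this
rank is unambiguous. In the ramified case the reduced form is alternating, so
$t(L) \equiv m \pmod 2$. If $L \subseteq M \subseteq M^*$, then $M^*/M$ is a
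subquotient of $L^*/L$, so $t(M) \leq t(L)$.

\subsection{Horizontal and vertical parts of a function}\label{ssec:mobius}

Let $f$ be a function on the integral lattices of full rank in a Hermitian space.
By induction on $\val$, there is a unique function $f^{\circ}$ with
\begin{equation}\label{eq:mobius}
f(L) = \sum_{L \subseteq N \subseteq N^*} f^{\circ}(N) \qquad \text{for all } L.
\end{equation}
The value $f^{\circ}(L)$ is determined by the values of $f$ on the integral
lattices containing $L$. We write $f_{\sH}(L)$ for the part of the sum
\eqref{eq:mobius} with $t(N) \leq 1$, and $f_{\sV}(L)$ for the part with
$t(N) \geq 2$. All of these depend linearly on $f$. We extend them by zero to
non-integral lattices.

\section{Local special cycles}\label{sec:cycles}

\subsection{Rapoport--Zink spaces}

We use the setup of \cite[\S 4]{Che24a}, which follows \cite{RZ96,KR11,RSZ17}.
Let $\breve{F}$ be the completed maximal unramified extension of $F$, or of one
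chosen factor of $F$ in the split case. Let $\overline{k}$ be its residue field.
The $p$-divisible groups below are supersingular if $F$ is a field, and ordinary
if $F$ is split.

Fix a principally polarized $p$-divisible group $\bX_0$ over $\overline{k}$ of
height $2$ and dimension $1$, with an $\OO_F$-action of signature $(1,0)$. Let
$\mathfrak{X}_0$ be its canonical lifting. Consider $p$-divisible groups $X$ of
height $2n$ and dimension $n$ with an $\OO_F$-action of signature $(n-1,1)$ and a
compatible quasi-polarization $\lambda$. If $F$ is inert or split, $\lambda$ is
required to be principal. If $F$ is ramified, $\varpi^2\lambda$ is required to be
a polarization with kernel $X[\varpi]$, and the wedge and spin conditions of
\cite{RSZ17} are imposed. Fix one such object $\bX$ over $\overline{k}$.

The formal scheme $\cN$ over $\Spf \OO_{\breve{F}}$ classifies such $X$ together
with an $F$-linear, polarization-preserving quasi-isogeny to $\bX$ over the
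special fiber. It is formally smooth of relative dimension $n-1$. The universal
$\Lie X$ has a canonical local direct summand $\mathcal{F}$ of rank $n-1$ on
which $\OO_F$ acts through the structure map. The \emph{tautological bundle}
$\cE$ is defined by
$\cE^{\vee} = \Lie \mathfrak{X}_0 \otimes (\Lie X/\mathcal{F})$.

Let $\bW = \Hom^0_F(\bX_0,\bX)$, with Hermitian form $(x,y) = x^{\dagger}y$. If
$F$ is a field, then $\bW$ has rank $n$ and $\varepsilon(\bW) = -1$, and we set
$\bV = \bW$. If $F$ is split, then $\bW$ has rank $n-1$, and we let $\bV$ be the
orthogonal sum of $\bW$ and the rank one space
$\bW^{\perp} = \Hom^0_F(\bX_0^{\sigma},\bX)$, where $\bX_0^{\sigma}$ is $\bX_0$
with the conjugate action. In this case $\varepsilon(\bV) = 1$.

For a subset $L \subseteq \bW$, the \emph{special cycle} $\cZ(L) \subseteq \cN$
is the closed locus where every element of $L$ lifts to a homomorphism
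$\mathfrak{X}_0 \to X$. In the split case one keeps only those components of
$\cN$ on which the lattice
$\Hom_{\OO_F}(\bX_0^{\sigma},X) \subseteq \bW^{\perp}$ is the same as for $\bX$.
If $L$ is a non-integral lattice, then $\cZ(L)$ is empty.

From now on, $\Lf \subseteq \bW$ denotes a lattice of rank $n-1$.

\subsection{Quasi-canonical lifting cycles}\label{ssec:qcan}

Let $\cZ(\Lf)_{\sH}$ be the flat part of $\cZ(\Lf)$. It is the union of the
\emph{quasi-canonical lifting cycles} $\cZ(N)^{\circ}$, indexed by the lattices
$\Lf \subseteq N \subseteq N^*$ with $t(N) \leq 1$. These are finite flat over
$\Spf \OO_{\breve{F}}$ and have no common components. With $s = \val'(N)$,
\begin{equation}\label{eq:degree}
\deg \cZ(N)^{\circ} = e\,d_s, \qquad \text{where } d_0 = 1 \text{ and }
d_s = p^{s-1}(p-\eta) \text{ for } s \geq 1.
\end{equation}
When $F$ is a field, these facts are \cite[Theorem 4.2.1]{LZ22} and
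\cite[Definition 2.45, Lemma 2.54]{LL22}, based on Gross's theory \cite{Gro86}.
When $F$ is split, they follow from the next lemma. Superscripts $\pm$ denote the
decomposition by the two idempotents of $\OO_F$, labelled so that
$\bX_0^+ = \mu_{p^{\infty}}$ and $\bX_0^- = \Q_p/\Z_p$.

\begin{lemma}\label{lem:split}
If $F$ is split, then
\[
\cZ(\Lf) \cong \coprod_{\Lf \subseteq \Lambda = \Lambda^*}
\Spf \OO_{\breve{F}}[\Lambda^-/L^{\flat -}],
\]
where $\Lambda$ runs over self-dual lattices in $\bW$ and the brackets denote a
group algebra. In particular, $\cZ(\Lf)$ is finite flat over
$\Spf \OO_{\breve{F}}$.
\end{lemma}

\begin{proof}
The polarization identifies $X^+$ with the dual of $X^-$, so $\cN$ is the
Rapoport--Zink space of $\bX^- \cong (\Q_p/\Z_p)^{n-1} \times \mu_{p^{\infty}}$.
At a geometric point, $X^-$ is the product of its multiplicative part, which we
have fixed, and its \'etale part, which is determined by its Tate module
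$\Lambda^- \subseteq \bW^-$. Any $\Z_p$-lattice $\Lambda^-$ occurs, and
$\Lambda = \Hom_{\OO_F}(\bX_0,X)$ is the unique self-dual lattice with this
component. Thus $\cN_{\mathrm{red}}$ is discrete, and the component of $\cN$
indexed by $\Lambda$ is the deformation space of $X^-$. By Serre--Tate theory
\cite[Appendix]{Mes72}, this is $\Hom(\Lambda^-,\widehat{\mathbb{G}}_m)$, a
deformation corresponding to the class $\alpha$ of its connected--\'etale
extension.

This component meets $\cZ(\Lf)$ if and only if $\Lf \subseteq \Lambda$. Let
$y \in \Lambda$. The map $y^+ \colon \mu_{p^{\infty}} \to X^+$ lifts to every
deformation, by rigidity of groups of multiplicative type. The map
$y^- \colon \Q_p/\Z_p \to X^-$ lifts if and only if the pullback of the extension
along $y^-$ splits, that is, $\alpha(y^-) = 1$. So $\cZ(\Lf)$ meets the component
in $\Hom(\Lambda^-/L^{\flat -},\widehat{\mathbb{G}}_m)$, as claimed.
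\end{proof}

For a finite abelian $p$-group $A$, the scheme $\Spec \OO_{\breve{F}}[A]$ is
reduced, with one irreducible component $\Spec \OO_{\breve{F}}[\zeta_{p^s}]$ for
each cyclic quotient of $A$ of order $p^s$. This component has degree $d_s$. To
$\Lambda$ and a cyclic quotient $\Lambda^-/N^-$ of $\Lambda^-/L^{\flat -}$ of
order $p^s$, attach the lattice $N = \Lambda^+ \oplus N^-$, which has
$\val(N) = s$. This is a bijection onto the integral lattices $N \supseteq \Lf$
with $t(N) \leq 1$, the inverse being given by $\Lambda = N^+ \oplus (N^*)^-$. The
component attached to $N$ is $\cZ(N)^{\circ}$, and the assertions above follow.

In all three cases, a cycle $\cZ(N)^{\circ}$ with $\val'(N) = s$ is weighted by
the \emph{local change of tautological height}
\begin{equation}\label{eq:delta}
\dtau(s) \coloneqq -\frac{1}{2}\left( s -
\frac{(1-p^{-s})(1-\eta)}{(1-p^{-1})(p-\eta)} \right).
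\end{equation}
This is the constant of \cite[\S 6.2]{Che24a}. It equals $-s/2$ plus the $p$-adic
valuation of the differential of a minimal isogeny from $\mathfrak{X}_0$ to a
quasi-canonical lifting of level $s$. The valuation was computed by
Nakkajima--Taguchi \cite{NT91}, and it is zero in the split case because the
isogeny is then \'etale.

\subsection{Vertical cycles}\label{ssec:vertical}

Suppose first that $F$ is a field. For nonzero $x \in \bW$, the cycle $\cZ(x)$ is
a Cartier divisor, possibly empty, and
\begin{equation}\label{eq:normal}
\OO_{\cN}(\cZ(x))|_{\cZ(x)} \cong \cE^{\vee}|_{\cZ(x)}.
\end{equation}
See \cite[Definition 4.2, Proposition 4.3]{How19} and
\cite[Lemmas 2.39, 2.40]{LL22}. These references exhibit $\cZ(x)$, inside its
first-order neighborhood, as the zero locus of a section of $\cE^{\vee}$. If
$\mathcal{I}$ is the ideal of $\cZ(x)$, that section is a surjection of line
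bundles $\cE|_{\cZ(x)} \to \mathcal{I}/\mathcal{I}^2$, which gives
\eqref{eq:normal}.

For a basis $x_1,\ldots,x_{n-1}$ of $\Lf$, consider the class of
$\OO_{\cZ(x_1)} \otimes^{\mathbb{L}} \cdots \otimes^{\mathbb{L}}
\OO_{\cZ(x_{n-1})}$ in the dimension $1$ graded piece of $K_0'(\cZ(\Lf))_{\Q}$.
It is independent of the basis, and is uniquely the sum of a class on
$\cZ(\Lf)_{\sH}$ and a class on the special fiber. The latter is denoted
$\LZ(\Lf)_{\sV}$. It can be written as a finite sum
\begin{equation}\label{eq:curves}
\LZ(\Lf)_{\sV} = \sum_{C} m_C\,[\OO_C], \qquad m_C \in \Q,
\end{equation}
over integral projective curves $C \subseteq \cN_{\mathrm{red}}$; see
\cite[\S 5.2]{LZ22} and \cite[\S 2.6]{LL22}. For a line bundle $\mathcal{L}$ on
$\cN$, put
$\deg(\LZ(\Lf)_{\sV} \cdot \mathcal{L}) = \sum_C m_C \deg (\mathcal{L}|_C)$. For
$\mathcal{L} = \OO_{\cN}(\cZ(x))$, this is the intersection number with $\cZ(x)$.

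We use the Kudla--Rapoport formula through its vertical part.

\begin{theorem}[{\cite[Theorem 8.2.1]{LZ22}, \cite[Theorem 2.7, \S 2.7]{LL22}}]
\label{thm:KR}
Suppose $F$ is a field. For $x \in \bV \setminus \Lf_F$,
\[
\deg\bigl(\LZ(\Lf)_{\sV} \cdot \OO_{\cN}(\cZ(x))\bigr)
= e \sum_{\substack{\Lf + \OO_F x \subseteq M \subseteq M^* \\
t(M \cap \Lf_F) \geq 2}} \ \prod_{i=1}^{t(M)-1} (1-\eta_i p^i).
\]
Here and below, $\eta_i = \eta$ for odd $i$ and $\eta_i = 1$ for even $i$.
\end{theorem}

If $F$ is split, the special fiber of $\cZ(\Lf)$ has dimension $0$ by Lemma
\ref{lem:split}. It carries no $1$-cycles, so $\LZ(\Lf)_{\sV} = 0$.

\section{Local densities}\label{sec:densities}

Let $H_r$ be the self-dual lattice of rank $r$, with $r$ even if $F$ is ramified.
Let $L$ be a lattice of rank $m \leq r$. The density of representations of $L$ by
$H_r$ is given by the Cho--Yamauchi formula
\begin{equation}\label{eq:CY}
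\Den(H_r,L) = \sum_{L \subseteq M \subseteq M^*} p^{(m-r)\ell(M/L)}
\prod_{r-m-t(M) < i \leq r} (1-\eta_i p^{-i}).
\end{equation}
This Hermitian version of \cite{CY20} is proved in \cite[Theorem 3.5.1]{LZ22}
(inert), \cite[\S 2]{FYZ24} (inert and split), and \cite[Lemma 2.15]{LL22}
(ramified). For $m \leq n$, the \emph{local density polynomial} $\Den(X,L)_n$ is
characterized by
\[
\Den(p^{n-r},L)_n = \Den(H_r,L) \prod_{r-m < i \leq r} (1-\eta_i p^{-i})^{-1}
\qquad \text{for } r = n,\ n+2,\ n+4, \ldots.
\]
Taking $m = n$ and $m = n-1$ in \eqref{eq:CY} gives
\begin{align}
\Den(X,L)_n &= \sum_{L \subseteq M \subseteq M^*} X^{\ell(M/L)}
\prod_{i=0}^{t(M)-1} (1-\eta_i p^i X)
&& (L \text{ of rank } n), \label{eq:CY-n} \\
D_{\Lf}(X) \coloneqq \Den(p^2X,\Lf)_n &= \sum_{\Lf \subseteq N \subseteq N^*}
(pX)^{\ell(N/\Lf)} \prod_{i=1}^{t(N)} (1-\eta_i p^i X). \label{eq:CY-flat}
\end{align}
For $L$ of rank $n$, there is a functional equation \cite[\S\S 2--3]{Ike08}
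\begin{equation}\label{eq:FE}
\Den(X,L)_n = \varepsilon(L_F)\, X^{\val(L)}\, \Den(X^{-1},L)_n.
\end{equation}

Put $b = \val'(\Lf)$. The normalized density of $\Lf$ is defined by
$\Den^*(p^2X,\Lf)_n = X^{-b/2} D_{\Lf}(X)$. The analytic side of the theorem
consists of the two numbers
\begin{equation}\label{eq:star}
\begin{aligned}
\Den^*(\Lf) &\coloneqq e\,D_{\Lf}(1), \\
\pDen^*(\Lf) &\coloneqq -2e\,\frac{d}{dX}\Big|_{X=1} X^{-b/2} D_{\Lf}(X)
= e\bigl( b\,D_{\Lf}(1) - 2D_{\Lf}'(1) \bigr).
\end{aligned}
\end{equation}

\section{Non-Archimedean local main theorem}\label{sec:main}

\subsection{Statement of local main theorem}

For an integral lattice $N \subseteq \bW$ of rank $n-1$ with $t(N) \leq 1$, set
\[
\Int_{\sH}(N)^{\circ} \coloneqq 2 \deg \cZ(N)^{\circ} \cdot \dtau(\val'(N)).
\]
The vertical and total intersection numbers of $\Lf$ are
\[
\Int_{\sV}(\Lf) \coloneqq \frac{2}{e}
\deg\bigl(\LZ(\Lf)_{\sV} \cdot \cE^{\vee}\bigr), \qquad
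\Int(\Lf) \coloneqq \Int_{\sV}(\Lf) +
\sum_{\substack{\Lf \subseteq N \subseteq N^* \\ t(N) \leq 1}}
\Int_{\sH}(N)^{\circ}.
\]
Apply Section \ref{ssec:mobius} to the functions $\Den^*$ and $\pDen^*$ on
lattices in $\Lf_F$. This defines $\Den^{*\circ}$, $\pDen^{*\circ}$,
$\Den^*_{\sV}$, and $\pDen^*_{\sV}$. For $t(N) \leq 1$, the number
$\pDen^{*\circ}(N)$ is written $\pDen^*_{\sH}(N)^{\circ}_n$ in \cite{Che24a}. The
rest of our notation agrees with that paper, apart from an omitted subscript $n$.

\begin{theorem}\label{thm:main}
Let $\Lf \subseteq \bW$ be a non-degenerate lattice of rank $n-1$. Then
\begin{equation}\label{eq:main}
\Int(\Lf) = \pDen^*(\Lf) \qquad \text{and} \qquad
\deg \cZ(\Lf)_{\sH} = \Den^*(\Lf).
\end{equation}
More precisely,
\begin{equation}\label{eq:main-refined}
\Int_{\sV}(\Lf) = \pDen^*_{\sV}(\Lf) \qquad \text{and} \qquad
\Int_{\sH}(N)^{\circ} = \pDen^{*\circ}(N)
\end{equation}
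for every integral lattice $N \subseteq \bW$ of rank $n-1$ with $t(N) \leq 1$.
\end{theorem}

\begin{remark}
If $T^{\flat}$ is a Gram matrix of $\Lf$, the normalized local Whittaker function
is $W^*_{T^{\flat},p}(s)^{\circ}_n = \Den^*(p^{1-2s},\Lf)_n$. So the first
equality in \eqref{eq:main} says that its derivative at $s = -1/2$ is
$e^{-1}\,\Int(\Lf)\log p$.
\end{remark}

\subsection{Horizontal identity}

\begin{proposition}\label{prop:horizontal}
Let $N \subseteq \bW$ be integral of rank $n-1$ with $t(N) \leq 1$, and put
$s = \val'(N)$. Then $\Den^{*\circ}(N) = e\,d_s$ and
$\pDen^{*\circ}(N) = 2e\,d_s\,\dtau(s)$.
\end{proposition}

\begin{proof}
We claim that the integral lattices containing $N$ correspond to the ideals
$\mathfrak{a} \subseteq \OO_F$ with $\ell(\OO_F/\mathfrak{a}) \leq s$, the
lattice attached to $\mathfrak{a}$ having $\val'$ equal to
$s - \ell(\OO_F/\mathfrak{a})$. This is clear if $t(N) = 0$, since then $N$ is
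self-dual and $s = 0$. If $t(N) = 1$, lift a complement to the radical of the
reduced form to a sublattice $N_0 \subseteq N$. It is self-dual, so it is an
orthogonal direct summand of every integral lattice containing it. Thus
$N = N_0 \oplus \OO_F y$ with $v_p((y,y)) = s$, and the lattices in question are
the $N_0 \oplus \mathfrak{a}^{-1}y$ with $\mathfrak{a}$ as claimed.

For a lattice of rank $n-1$ and type at most $1$, the product in
\eqref{eq:CY-flat} is $1$ if $\val' = 0$, and is $1-\eta pX$ otherwise. (In the
ramified case the type is $1$ and both values are $1$.) By the claim, $D_N(X)$ is
therefore the coefficient of $Y^s$ in
\[
\zeta(pXY)\left( 1 + \frac{(1-\eta pX)Y}{1-Y} \right)
= \frac{1}{(1-Y)(1-pXY)}.
\]
Replace $Y$ by $X^{-1/2}Y$ and apply \eqref{eq:star}. We find that $\Den^*(N)$
and $\pDen^*(N)$ are the coefficients of $Y^s$ in
\[
\frac{e}{(1-Y)(1-pY)} \qquad \text{and} \qquad
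\frac{e(1-p)Y}{(1-Y)^2(1-pY)^2}.
\]
By the claim again, passing from $f$ to $f^{\circ}$ divides such a series by
$\zeta(Y)$. So $e^{-1}\Den^{*\circ}(N)$ and $e^{-1}\pDen^{*\circ}(N)$ are the
coefficients of $Y^s$ in
\[
\frac{1-\eta Y}{1-pY} \qquad \text{and} \qquad
\frac{(1-p)Y(1-\eta Y)}{(1-Y)(1-pY)^2}
= \frac{(1-\eta)Y}{(1-Y)(1-pY)} - \frac{(p-\eta)Y}{(1-pY)^2}.
\]
The first coefficient is $d_s$. The second is
$(1-\eta)\frac{p^s-1}{p-1} - s\,d_s$, which equals $2d_s\,\dtau(s)$ by
\eqref{eq:delta}.
\end{proof}

\subsection{Two-term formula}

For the rest of the paper, assume that $\Lf$ is integral. Put $U = \Lf_F$ and
$b = \val'(\Lf)$. Let $x$ be a generator of the orthogonal complement of $U$ in
$\bV$, and put
\[
a = v_p((x,x)), \qquad L = \Lf \oplus \OO_F x.
\]

\begin{lemma}\label{lem:congruence}
If $a \geq 1$, then
$(1-\eta X)\,\Den(X,L)_n \equiv D_{\Lf}(X) \pmod{X^a}$.
\end{lemma}

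\begin{proof}
Let $M \supseteq L$ be a lattice in $\bV = U \oplus Fx$, not necessarily
integral. Let $N$ be its projection to $U$, and let $K = M \cap Fx$. Then $M/K$
is the graph of an $\OO_F$-linear map $\phi \colon N \to Fx/K$ which vanishes on
$\Lf$. This gives a bijection between the lattices $M \supseteq L$ and the
triples
\[
N \supseteq \Lf, \qquad K \supseteq \OO_F x, \qquad
\phi \in \Hom_{\OO_F}(N/\Lf, Fx/K),
\]
under which $\ell(M/L) = \ell(N/\Lf) + \ell(K/\OO_F x)$. Since
$Fx/K \cong F/\OO_F$, there are exactly $p^{\ell(N/\Lf)}$ choices of $\phi$ for
each pair $(N,K)$.

Suppose that $\ell(M/L) < a$, and let $\OO_F x'$ be the projection of $M$ to
$Fx$. The module $\OO_F x'/\OO_F x$ is a quotient of $M/L$, so
$v_p((x',x')) \geq a - \ell(M/L) \geq 1$. Hence the Hermitian form on $M$ is
congruent modulo $p\OO_F$ to the pullback of the form on $N$ along the surjection
$M \to N$. It follows that $M$ is integral if and only if $N$ is. In that case
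their reduced forms have the same rank, so $t(M) = t(N)+1$ by \eqref{eq:type}.

Triples with $\ell(M/L) \geq a$ contribute nothing modulo $X^a$. So in
$\Z[[X]]/(X^a)$, formula \eqref{eq:CY-n} becomes
\begin{align*}
\Den(X,L)_n &= \sum_{K \supseteq \OO_F x} X^{\ell(K/\OO_F x)}
\sum_{\Lf \subseteq N \subseteq N^*} (pX)^{\ell(N/\Lf)}
\prod_{i=0}^{t(N)} (1-\eta_i p^i X) \\
&= \zeta(X)\,(1-X)\,D_{\Lf}(X).
\end{align*}
The lemma now follows from \eqref{eq:zeta}.
\end{proof}

\begin{proposition}\label{prop:two-term}
If $a > b$, then
\begin{equation}\label{eq:two-term}
(1-\eta X)\,\Den(X,L)_n = D_{\Lf}(X) - X^{a+b+1} D_{\Lf}(X^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
Put $c = a+b+1$. Each side of \eqref{eq:two-term} satisfies
\begin{equation}\label{eq:antisym}
X^c R(X^{-1}) = -R(X).
\end{equation}
This is clear for the right side. For the left side it follows from
\eqref{eq:FE}: if $\eta = \pm 1$, then $\val(L) = c-1$,
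$\varepsilon(\bV) = \eta$, and $X(1-\eta X^{-1}) = -\eta(1-\eta X)$; if
$\eta = 0$, then $\val(L) = c$ and $\varepsilon(\bV) = -1$.

Next, $\deg D_{\Lf} \leq b$. Indeed, the term of \eqref{eq:CY-flat} indexed by
$N$ has degree at most $\ell(N/\Lf) + t(N)/e$. This is at most $\val(\Lf)$,
because $p^{2\val(N)} = |N^*/N| \geq |\OO_F/\varpi|^{t(N)} = p^{2t(N)/e}$.

Let $R = \sum_k R_k X^k$ be the difference of the two sides of
\eqref{eq:two-term}. By the degree bound, $X^c D_{\Lf}(X^{-1})$ is divisible by
$X^a$. So Lemma \ref{lem:congruence} gives $R_k = 0$ for $k < a$, and in
particular for $k < c/2$. By \eqref{eq:antisym} we have $R_k = -R_{c-k}$ for all
$k$. Hence $R = 0$.
\end{proof}

\begin{remark}
Comparing \eqref{eq:two-term} for two consecutive admissible values of $a$
eliminates the last term. For large $a$, this recovers the three induction
formulas of \cite[\S 9.3]{Che24a}, including the split one.
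\end{remark}

\subsection{Vertical identity}

For an integral lattice $M \subseteq \bV$ of rank $n$, the polynomial
\[
(1-\eta X)\prod_{i=0}^{t(M)-1}(1-\eta_i p^i X)
\]
vanishes at $X = 1$. In the split case this is due to the first factor. Otherwise
$\varepsilon(\bV) = -1$ forces $t(M) \geq 1$, and the factor with $i = 0$
vanishes. Let $\mu(M)$ be $-e$ times the derivative of this polynomial at
$X = 1$. If $F$ is a field, then $e(1-\eta) = 2$, so
\begin{equation}\label{eq:mu}
\mu(M) = 2\prod_{i=1}^{t(M)-1}(1-\eta_i p^i).
\end{equation}
If $F$ is split, then $\mu(M) = 1$ for self-dual $M$, and $\mu(M) = 0$ otherwise.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second equality in \eqref{eq:main-refined} follows from Proposition
\ref{prop:horizontal} and \eqref{eq:degree}. In the remaining equalities, both
sides are zero for non-integral $\Lf$, so our assumption that $\Lf$ is integral
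loses nothing.

Suppose $a > b$. Expand the left side of \eqref{eq:two-term} by \eqref{eq:CY-n},
and apply $-e\frac{d}{dX}|_{X=1}$ to both sides. By \eqref{eq:star}, we obtain
\begin{equation}\label{eq:linear}
\sum_{L \subseteq M \subseteq M^*} \mu(M)
= e\bigl( (a+b+1)D_{\Lf}(1) - 2D_{\Lf}'(1) \bigr)
= \pDen^*(\Lf) + (a+1)\Den^*(\Lf).
\end{equation}
Every integral lattice $N$ with $\Lf \subseteq N \subseteq U$ has
$\val'(N) \leq b < a$. So \eqref{eq:linear} also holds with $N$ in place of $\Lf$
and with the same $x$. Group the lattices $M$ according to $M \cap U$. The
uniqueness in \eqref{eq:mobius} then shows that, for all such $N$,
\[
\sum_{\substack{x \in M \subseteq M^* \\ M \cap U = N}} \mu(M)
= \pDen^{*\circ}(N) + (a+1)\Den^{*\circ}(N).
\]
Summing over those $N$ with $t(N) \geq 2$ gives
\begin{equation}\label{eq:vertical}
\sum_{\substack{L \subseteq M \subseteq M^* \\ t(M \cap U) \geq 2}} \mu(M)
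= \pDen^*_{\sV}(\Lf) + (a+1)\Den^*_{\sV}(\Lf).
\end{equation}

Fix a generator $x_0$ of $U^{\perp}$ and take $x = p^k x_0$. We claim that the
left side of \eqref{eq:vertical} equals $\Int_{\sV}(\Lf)$ for all large $k$.

Suppose $F$ is split. If $\mu(M) \neq 0$, then $M$ is self-dual, so its reduced
form has rank $n$. The restriction of this form to the co-rank one direct summand
$M \cap U$ has rank at least $n-2$, so $t(M \cap U) \leq 1$ by \eqref{eq:type}.
The sum is therefore zero. So is $\Int_{\sV}(\Lf)$, since $\LZ(\Lf)_{\sV} = 0$.

Suppose $F$ is a field. By Theorem \ref{thm:KR} and \eqref{eq:mu}, the sum equals
\[
\frac{2}{e}\deg\bigl(\LZ(\Lf)_{\sV} \cdot \OO_{\cN}(\cZ(x))\bigr).
\]
Over a quasi-compact scheme, a quasi-homomorphism becomes a homomorphism after
multiplication by a power of $p$. So for large $k$, each of the finitely many
curves $C$ in \eqref{eq:curves} is contained in $\cZ(x)$. Then
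$\OO_{\cN}(\cZ(x))|_C \cong \cE^{\vee}|_C$ by \eqref{eq:normal}, and the claim
follows.

The right side of \eqref{eq:vertical} thus equals $\Int_{\sV}(\Lf)$ for
infinitely many values of $a$. This forces
\[
\Den^*_{\sV}(\Lf) = 0 \qquad \text{and} \qquad
\pDen^*_{\sV}(\Lf) = \Int_{\sV}(\Lf),
\]
which completes the proof of \eqref{eq:main-refined}. Adding the identities of
Proposition \ref{prop:horizontal}, over all $\Lf \subseteq N \subseteq N^*$ with
$t(N) \leq 1$, gives both equalities in \eqref{eq:main}.
\end{proof}

\end{document}
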